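# A short proof of the Chatterjee–Velner theorem on mean-payoff pushdown games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Velner proved that mean-payoff pushdown games are solvable in polynomial time for one player, undecidable for two players, and NP-complete under modular strategies, which can be taken memoryless. We give a short proof of the whole classification. It covers lim inf and lim sup, strict and non-strict thresholds, and stack boundedness. The main new step is a potential argument showing that every modular strategy is dominated by a memoryless one.

## 1. Introduction

A *pushdown game* has finitely many states, each owned by Max or Min. A transition reads the state and the top stack symbol, changes the state, and pushes, pops or leaves the stack alone. It has an integer weight, written in binary. Initially the stack holds only the symbol ⊥, which is never popped. *Recursive games* are an equivalent model made of modules that call one another, and a *modular* strategy sees only the current invocation of a module (see Section 2).

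For an infinite play $\pi$, let $\underline m(\pi)$ and $\overline m(\pi)$ be the lim inf and lim sup of the average weights of its prefixes. Max's objective is one of
$$\underline m\ge0,\qquad \underline m>0,\qquad \overline m\ge0,\qquad \overline m>0,$$
possibly combined with the requirement that the stack height of the play be bounded. This gives eight objectives. Max loses finite plays.

**Theorem 1 (Chatterjee and Velner [4]).** *For each of the eight objectives:*

**(a)** *If Max owns all states of a pushdown game, one can decide in polynomial time whether he wins.*

**(b)** *In two-player pushdown games it is undecidable whether Max has a winning strategy, and also whether he has a finite-memory one.*

**(c)** *In a recursive game with one entry per module, if Max has a winning modular strategy, then he has a memoryless one.*

**(d)** *The existence of a winning modular strategy is NP-complete, with any number of entries and exits allowed. It is NP-hard even with one player, one entry and one exit per module, and weights in $\{-1,0,1\}$.*

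*Moreover, in (a), the objectives $\underline m\ge0$ and $\overline m\ge 0$ can require infinite memory.*

Part (c) fails for modules with several entries [4].

### Previous proofs

The arXiv version of [4] uses 37 lemmas. Seventeen lead to (c), through manipulated histories, two kinds of cycle-independent strategies, and signature games. Lim inf and lim sup are treated separately, and the strict case is left as an adaptation. I know of no other proof of (c) or of the upper bound in (d).

Part (b) is proved in [4] by a five-gadget reduction from universality of weighted automata, with further arguments for non-strict thresholds. For the related energy objective, Abdulla et al. [1] reduce directly from two-counter machines.

For (a), a more efficient algorithm appears in [3]. Michaliszyn and Otop [9] give an algorithm based on grammars that also handles Büchi conditions.

### What is new

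The principal contribution is a direct proof of the following statement, which gives (c) for all eight objectives at once.

**Theorem 2.** *For every modular strategy $\tau$ in a recursive game with one entry per module, there are a memoryless strategy $\sigma$ and a $\tau$-play $\pi$ such that:*

1. *every vertex visited by a $\sigma$-play is visited by some $\tau$-play;*
2. *$\overline m(\pi)\le\underline m(\pi')$ for every $\sigma$-play $\pi'$.*

The proof even allows $\tau$ to remember what happened inside completed subcalls, which the modular strategies of [2, 4] cannot do.

For (b), we combine a counter-machine simulation, in the spirit of [1], with recursive inseparability. One reduction then covers every variant, and weighted automata are not needed.

For (a), all variants become instances of a single test on a grammar. The test is the known generalized Bellman–Ford iteration [6, 8], and the use of grammars is as in [9]. The hardness proof in (d) is a variant of the mutual-recursion gadget of [4].

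All lemmas are proved below. Beyond textbook facts, we import only the NP-hardness of Independent Set and the recursive inseparability of accepting and rejecting two-counter machines.

## 2. Preliminaries

### Recursive games

A *recursive game* has finitely many vertices, partitioned into *modules*. Each module has one *entry*. There are three kinds of vertex.

- An *ordinary* vertex belongs to Max or Min. It has one or more *internal edges*, leading to vertices of its own module.
- A *call vertex* $c$ has a single *call edge*, leading to the entry of some module. Taking it pushes $c$.
- An *exit* $x$ has one *return edge* for each call vertex $c$ that calls the module of $x$. This edge is labelled $c$ and leads into the module of $c$. It can be taken only when $c$ is on top of the stack, and it pops $c$.

Each edge $a$ has an integer weight $w(a)$. The initial vertex $v_0$ is the entry of a module without exits.

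The models of [4] translate into this form in polynomial time.

- In a recursive game of [4], make each call (box, entry) a call vertex and each return (box, exit) an ordinary vertex. If a module has several entries, make one copy of it per entry, as in [2].
- For a pushdown game, make a module $(p,\gamma)$ for each state $p$ and stack symbol $\gamma$. It has an ordinary vertex $q$ and an exit $\bar q$ for each state $q$, and its entry is $p$. A transition from $q$ to $q'$ that reads $\gamma$ becomes an edge from $q$ of the same weight. This edge leads to $q'$ if the stack is unchanged, and to $\bar q'$ for a pop. For a push of $\gamma'$, it leads to a new call vertex that calls $(q',\gamma')$ and returns from each exit $\bar s$ to $s$.

In both cases, give call and return edges weight 0, add a new initial module that calls the old one, and send finished plays to a self-loop of weight $-1$. Only boundedly many steps of weight 0 are inserted per move, so all eight objectives are preserved.

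### Paths and strategies

A *path* is a sequence of consecutive edges that can be executed from the empty stack. It can then be executed on top of any stack, so paths with matching ends can be concatenated. We use the following terms.

- A *history* is a finite path from $v_0$, and a *play* is an infinite one. A vertex is *reachable* if some history ends there.
- A *loop* is a nonempty path from a reachable vertex to itself. It may leave symbols on the stack.
- A finite path is *balanced* if it ends with the empty stack. A *run* is a balanced path, possibly empty, that starts at an entry. It ends in the same module.
- A *completed call* is a path $ahr$, where $a$ is a call edge, $h$ is a run and $r$ is the matching return edge.
- The *current run* of a history is the part after its last unmatched call edge, or the whole history if there is no such edge.

A strategy of Max is *modular* if its choice depends only on the current run, and *memoryless* if it depends only on the current vertex.

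The modular strategies of [4] are modular in this sense. Conversely, a memoryless strategy of the translated game uses only the current position and the entry of the current invocation. It is therefore modular in the sense of [4], and it is memoryless there if modules have one entry. So it suffices to work in our model.

For a finite edge sequence $p$ and a real $\lambda$, put
$$w_\lambda(p)=w(p)-\lambda|p|.$$

### Summary graphs

We use the standard summary edges [11]. For each call edge $a:c\to e$ and each return edge $r:x\to v$ labelled $c$, introduce a *summary edge* $c\to v$ *through* $x$. To *expand* it is to replace it by a completed call $ahr$. The *skeleton* of a path is the walk obtained by replacing each maximal completed call by its summary edge.

Let $R$ be a set of vertices and let $d:R\to\mathbb R\cup\{-\infty\}$. The finite multigraph $S(R,d,\lambda)$ has vertex set $R$. Its edges are:

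- the internal and call edges, with weights $w_\lambda$;
- the summary edges through exits $x\in R$, with weights $w_\lambda(a)+d(x)+w_\lambda(r)$.

In finite graphs, "cycle" means simple cycle. Every walk decomposes into cycles and a simple path.

### Two elementary lemmas

The first lemma glues better and better blocks into one optimal sequence.

**Lemma 3.** *Let $\lambda_0>\lambda_1>\cdots$ converge to $\nu$, let $K_1,K_2,\ldots\ge0$, and choose positive integers*
$$n_k\ge \frac{K_k+K_{k+1}}{\lambda_{k-1}-\lambda_k}.$$
*Let $\beta=\beta_1\beta_2\cdots$ be a finite or infinite concatenation of finite blocks of edges. Suppose that $w_{\lambda_k}\le K_k$ on all prefixes of $\beta_k$, and that $|\beta_k|\ge n_k$ unless $\beta_k$ is the last block. Then $w_{\lambda_0}\le K_1$ on all prefixes of $\beta$. If $\beta$ is infinite, then $\overline m(\beta)\le\nu$.*

*Proof.* Fix $j\ge0$. If $k>j$ and $\beta_k$ is not the last block, then
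$$w_{\lambda_j}(\beta_k)\le w_{\lambda_{k-1}}(\beta_k)\le K_k-(\lambda_{k-1}-\lambda_k)n_k\le-K_{k+1}.$$
So each such block pays in advance for any prefix of the next. Hence $w_{\lambda_j}\le K_{j+1}$ on all prefixes of $\beta_{j+1}\beta_{j+2}\cdots$. The case $j=0$ is the first claim. For infinite $\beta$ we get $\overline m(\beta)\le\lambda_j$ for every $j$. ∎

In particular, suppose that the $\ell_k$ are nonempty and $w_{\lambda_k}(\ell_k)\le0$. Taking $K_k$ to be the maximum of $w_{\lambda_k}$ on prefixes of $\ell_k$, we get
$$\overline m(\ell_1^{n_1}\ell_2^{n_2}\cdots)\le\nu.\tag{1}$$

The second lemma is the classical theorem of Ehrenfeucht and Mycielski [5]. We include the usual proof by discounting (compare [13]).

**Lemma 4.** *Consider a finite game graph without dead ends, with weights in $\mathbb R\cup\{-\infty\}$ and initial vertex $v_0$. Either Max has a memoryless strategy under which all reachable cycles have weight $\ge0$, or Min has one under which they all have weight $<0$.*

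*Proof.* Replace $-\infty$ by a number so low that every cycle containing such an edge is negative. For $0<\theta<1$, the contraction principle gives a function $f$, bounded by $\max|w|$, such that $f(u)$ is the maximum (at Max's vertices) or the minimum (at Min's) of $(1-\theta)w(a)+\theta f(v)$ over the edges $a:u\to v$. Choose an optimal edge at every vertex. Along some sequence $\theta\to1$, the choices are constant and $f$ converges to a function $g$.

Fix Max's choices. Every remaining edge satisfies $f(u)\le(1-\theta)w(a)+\theta f(v)$, so $g(u)\le g(v)$. Summing the first inequality around a cycle shows that its weight is at least the sum of $f$ over its vertices. In the limit, every reachable cycle has average weight at least $g(v_0)$. Symmetrically, under Min's choices every reachable cycle has average weight at most $g(v_0)$. Now consider the sign of $g(v_0)$. ∎

## 3. One player

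In this section we ignore ownership. Loops exist, because the skeleton of a play repeats a vertex. Define
$$\mu=\inf\{w(\ell)/|\ell| : \ell\text{ is a loop}\}.$$

**Lemma 5.** *Every play has $\underline m\ge\mu$, and some play has $\overline m\le\mu$.*

*Proof.* Let $R$ be the set of reachable vertices, let $d(v)$ be the infimum of $w_\mu$ over runs to $v$, and let $S=S(R,d,\mu)$. Every cycle of $S$ has weight $\ge0$, since otherwise it would expand to a loop with $w_\mu<0$. So no edge of weight $-\infty$ lies on a cycle, and the skeleton of a play uses each such edge at most once. Discard the part of the play up to and including the last such edge.

No completed call in the remainder passes through an exit with $d=-\infty$. Otherwise the maximal completed call containing it could be made arbitrarily light, and its summary edge would have weight $-\infty$. Thus the skeleton of each prefix $p$ of the remainder is a walk in $S$ with finite edge weights and total weight at most $w_\mu(p)$. The weights of such walks are bounded below, as there are no negative cycles. Hence $\underline m\ge\mu$.

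For the second claim, note that $\mu$ is already the infimum over the loops at some single vertex $v$. Take $\lambda_k\downarrow\mu$ and loops $\ell_k$ at $v$ with $w_{\lambda_k}(\ell_k)\le0$. Go to $v$ and apply (1). ∎

**Lemma 6** (compare [6, 8]). *Given a number $t$ and a context-free grammar with weighted terminals and right-hand sides of length at most 3, one can decide whether some generated word has weight $<t$ using polynomially many additions and comparisons. For integer data this takes polynomial time.*

*Proof.* Delete the nonterminals that occur in no derivation of a word, and let $n$ remain. If $n=0$, answer no. Measure the height of a derivation tree by the nonterminals on a branch. Let $z_i(X)$ be the least weight of a tree from $X$ of height at most $i$, or $+\infty$ if there is none. One pass over the rules computes $z_{i+1}$ from $z_i$.

If $z_{n+1}=z_n$, the sequence is constant from then on. The value of $z_n$ at the start symbol is then the least weight of a word.

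Otherwise, for some $X$ there is a tree from $X$ of weight $<z_n(X)$. Take one with the fewest nodes. Its height exceeds $n$, so some branch repeats a nonterminal. By minimality, cutting out the part between the two occurrences increases the weight, so that part has negative weight. Pumping it yields arbitrarily light words, and the answer is yes.

Every finite number computed is a sum of at most $3^{n+1}$ terminal weights, which bounds the bit lengths. ∎

**Proof of Theorem 1(a).** Translate to a recursive game and negate the weights. We now seek a play with mean payoff $<0$ or $\le0$. For both $\underline m$ and $\overline m$, the criteria are as follows.

| A play exists with | if and only if |
|---|---|
| mean payoff $<0$ | some loop has $w<0$ |
| mean payoff $\le0$ | for all small $\varepsilon>0$, some loop has $w_\varepsilon<0$ |
| mean payoff $<0$ and bounded stack | some balanced loop has $w<0$ |
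| mean payoff $\le0$ and bounded stack | some balanced loop has $w<1$ |

The first two criteria say that $\mu<0$ and $\mu\le0$, so they follow from Lemma 5.

For the last two, repeating a balanced loop gives a play with bounded stack. Conversely, a play with bounded stack stays in a finite graph of configurations (vertex, stack). Its $\underline m$ is at least the least average weight of a cycle in that graph. Such a cycle, read from a configuration of least stack height, is a balanced loop.

It remains to test the criteria. In the following grammar, $B_{uv}$ generates the nonempty balanced paths from $u$ to $v$, and $P_{uv}$ generates all nonempty paths from $u$ to $v$:

- $B_{uv}\to a$ for an internal edge $a:u\to v$, and $P_{uv}\to a$ for a call edge $a:u\to v$;
- $B_{cv}\to aB_{ex}r$ for a call edge $a:c\to e$ and a return edge $r:x\to v$ labelled $c$, and also $B_{cv}\to ar$ if $e=x$;
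- $B_{uv}\to B_{us}B_{sv}$, $\ P_{uv}\to P_{us}P_{sv}$ and $P_{uv}\to B_{uv}$.

A vertex $v\ne v_0$ is reachable exactly when $P_{v_0v}$ generates a word. For each reachable $v$, apply Lemma 6 with start symbol $P_{vv}$ or $B_{vv}$.

For the second row, keep $\varepsilon$ symbolic and compare numbers $i+j\varepsilon$ lexicographically in $(i,j)$. Only finitely many comparisons are made, so the same computation is valid for all sufficiently small real $\varepsilon>0$. ∎

**Infinite memory.** We recall the example of [4]. In state 1 one may push, with weight $-1$. In state 2 one may pop, with weight $+1$. Changing state has weight $-1$. Push $n$ symbols and pop them again, for $n=1,2,\ldots$. The total weight after $t$ steps is $O(\sqrt t)$ in absolute value, so $\underline m=\overline m=0$.

A finite-memory strategy produces an ultimately periodic sequence of transitions. Its period pushes at least as often as it pops, and it either changes state or only pushes. So its mean payoff is negative.

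## 4. Memoryless modular strategies

We prove Theorem 2. The idea is to give each vertex the least weight with which $\tau$ can reach it from the entry of its module, and to let Max use only the edges that respect this potential. This produces a finite game. A win for Max in it gives a good memoryless strategy, and a win for Min gives a bad play of $\tau$.

For a modular strategy $\tau$, let $R(\tau)$ be the set of vertices visited by $\tau$-plays. For a memoryless $\sigma$, let $\mu(\sigma)$ be the number $\mu$ of the game in which Max keeps only the edges chosen by $\sigma$.

Fix $\tau$ and put $R=R(\tau)$. A *$\tau$-run* is the current run of a history consistent with $\tau$. Modularity gives the following property.

> **(M)** If a $\tau$-history $p$ ends with a call edge into $e$, and $h$ is a $\tau$-run from $e$, then $ph$ is a $\tau$-history.

Indeed, the choices of $\tau$ along $h$ do not depend on $p$.

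### Step 1. A finite game

For real $\lambda$ and $v\in R$, define
$$d_\lambda(v)=\inf\{w_\lambda(h): h\text{ is a }\tau\text{-run ending at }v\}\in\mathbb R\cup\{-\infty\}.$$
The empty run shows that $d_\lambda(e)\le0$ for each entry $e\in R$.

Weight the edges as in $S(R,d_\lambda,\lambda)$. Call an edge $u\to v$ with $u\in R$ *good* if $v\in R$ and
$$d_\lambda(v)\le d_\lambda(u)+\operatorname{weight}(u\to v).\tag{2}$$
The following edges leaving $R$ are good.

- Every internal edge from a vertex $u$ of Min: append it to the $\tau$-runs ending at $u$.
- Every summary edge $c\to v$ through an exit $x\in R$: if $h$ and $h'$ are $\tau$-runs to $c$ and $x$, then $hah'r$ is a $\tau$-run to $v$, by (M).
- At least one edge from each vertex $u$ of Max: take a sequence of $\tau$-runs to $u$ with weights tending to $d_\lambda(u)$, and pass to a subsequence on which $\tau$ chooses the same edge.

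Also, call edges from $R$ lead into $R$.

Obtain $G_\lambda$ from $S(R,d_\lambda,\lambda)$ by deleting Max's edges that are not good and adding a self-loop of weight 0 at each exit. Give the call vertices and exits to Min. Then $G_\lambda$ has no dead ends, and all its edges other than call edges satisfy (2). Chaining (2) gives:

> **(P)** A walk in $G_\lambda$ from an entry to a vertex $v$ that uses no call edge has weight at least $d_\lambda(v)$.

### Step 2. Max's strategies lift

Let $\sigma$ be a memoryless strategy of Max in $G_\lambda$. Extend it arbitrarily outside $R$ and use it in the recursive game. We claim that the skeleton of every finite $\sigma$-path $p$ starting in $R$ is a $\sigma$-walk in $G_\lambda$ of weight at most $w_\lambda(p)$.

Use induction on $|p|$. Only a completed call $ahr$ needs attention. By induction, the skeleton of $h$ is a walk in $G_\lambda$ of weight at most $w_\lambda(h)$. It leads from an entry to an exit $x$ and has no call edge. So $x\in R$, and (P) gives $d_\lambda(x)\le w_\lambda(h)$. Hence the summary edge belongs to $G_\lambda$ and weighs at most $w_\lambda(ahr)$. This proves the claim.

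It follows that $R(\sigma)\subseteq R$. Moreover, if all cycles reachable under $\sigma$ in $G_\lambda$ have weight $\ge0$, then all $\sigma$-loops have $w_\lambda\ge0$, so $\mu(\sigma)\ge\lambda$.

We may therefore define
$$\nu=\max\{\mu(\sigma):\sigma\text{ is memoryless and }R(\sigma)\subseteq R\},$$
a maximum over a finite nonempty set. By Lemma 5, all plays of a maximizing $\sigma$ have $\underline m\ge\nu$. It remains to find a $\tau$-play with $\overline m\le\nu$.

### Step 3. Min's strategies lift

Let $\lambda>\nu$. By Step 2 and Lemma 4, Min has a memoryless strategy in $G_\lambda$ under which all reachable cycles are negative. Fix it, and let $C_\lambda$ be a reachable bottom strongly connected component of the resulting graph. Then:

- every vertex of $C_\lambda$ has an outgoing edge in $C_\lambda$;
- $C_\lambda$ contains all edges of $G_\lambda$ that leave its Max vertices;
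- all its cycles are negative, so it contains no exit.

There are only finitely many possible edge sets. So there is a sequence $\lambda_0>\lambda_1>\cdots$ converging to $\nu$ along which $C_{\lambda_k}$ is the same graph $C$, apart from its weights.

**Case 1: $C$ contains a call edge $a:c\to e$.** Take a cycle of $C$ that starts at $e$ and ends with $a$, and cut it after each call edge. Each piece is a walk without call edges from an entry to a call vertex $c'$, followed by the call edge of $c'$. By (P), this walk weighs at least $d_{\lambda_k}(c')$ in $G_{\lambda_k}$.

The cycle is negative in $G_{\lambda_k}$. So replacing each of these walks by a sufficiently light $\tau$-run to $c'$ gives a loop $\ell_k$ with $w_{\lambda_k}(\ell_k)<0$.

Since $c\in R$, some $\tau$-history $p$ ends with $a$. By (M), $p\,\ell_1^{n_1}\ell_2^{n_2}\cdots$ is a $\tau$-play. By (1), it has $\overline m\le\nu$ for suitable $n_k$.

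**Case 2: $C$ contains no call edge.** Fix a vertex $v$ of $C$. Chaining (2) around a negative cycle through $v$ gives $d_{\lambda_0}(v)=-\infty$.

For each $k\ge1$, fix an expansion of every summary edge of $C$ by a $\tau$-run, so light that all expanded cycles of $C$ have $w_{\lambda_k}<0$. Then there is a $K_k\ge0$ such that $w_{\lambda_k}\le K_k$ on all prefixes of all walks in $C$ expanded in this way. Take the numbers $n_k$ from Lemma 3.

Since $d_{\lambda_0}(v)=-\infty$, there is a $\tau$-history ending at $v$ whose current run $h$ satisfies
$$w_{\lambda_0}(h)+K_1+\max_a w_{\lambda_0}(a)\;<\;\text{every finite value of }d_{\lambda_0}.\tag{3}$$
Extend this history in phases $k=1,2,\ldots$. Phase $k$ follows $n_k$ edges of $C$, using the $k$-th expansions, which are consistent with $\tau$ by (M). At a Min vertex of $C$, take its edge in $C$. At a Max vertex of $C$, take the edge $b:u\to u'$ chosen by $\tau$.

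We must check that $b$ lies in $C$. Let $g$ be the extension built so far. Lemma 3 gives $w_{\lambda_0}(g)\le K_1$. By (3), the $\tau$-run $hgb$ is lighter than every finite value of $d_{\lambda_0}$, so $d_{\lambda_0}(u')=-\infty$. Thus $b$ is good for $\lambda_0$. It therefore belongs to $G_{\lambda_0}$, and hence to $C$.

So the construction continues forever and yields a $\tau$-play. By Lemma 3, it has $\overline m\le\nu$. This proves Theorem 2. ∎

### Proof of Theorem 1(c)

If $\tau$ wins one of the four mean-payoff objectives, then so does the strategy $\sigma$ of Theorem 2, by item 2.

For stack boundedness, define the *call graph* of a modular strategy $\tau$. Its nodes are the modules. For each call vertex $c\in R(\tau)$, it has an arc from the module of $c$ to the module that $c$ calls.

If this graph is acyclic, the stack height in $\tau$-plays is less than the number of modules. If it has a cycle, choose a $\tau$-run to each call vertex on the cycle. By (M), a $\tau$-play can follow these runs and their call edges cyclically forever, and its stack is unbounded.

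So $\tau$ ensures stack boundedness exactly when its call graph is acyclic. This property passes to $\sigma$, because $R(\sigma)\subseteq R(\tau)$. ∎

## 5. NP-completeness: proof of Theorem 1(d)

**Membership.** Translate to one entry per module and guess a memoryless $\sigma$, which suffices by (c). By Lemma 5, $\sigma$ wins a non-strict mean-payoff objective exactly when $\mu(\sigma)\ge0$, and a strict one exactly when $\mu(\sigma)>0$. Section 3 decides both conditions and computes $R(\sigma)$ in polynomial time. If stack boundedness is required, also check that the call graph is acyclic.

**Hardness.** We reduce from the NP-complete problem of deciding whether a graph on $n$ vertices has an independent set of size at least $k$, where $1\le k\le n$ [7].

Make a module $M_v$ for each vertex $v$ of the graph. At its entry, Max either goes directly to the exit or *selects* $v$. If he selects $v$, he pays 1, calls $M_u$ for each neighbour $u$ of $v$ in turn, gains 3, and exits. The initial module repeats the following round forever: call every $M_v$, then pay $2k-1$. All other weights are 0. Split the larger weights into steps of weight $\pm1$. To match the format of [4], give the initial module one unreachable exit.

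A modular strategy is just a set $I$ of selected vertices.

If $I$ is independent, the play is periodic, its stack is bounded, and each round has weight $2|I|-2k+1$. The mean payoff is positive if $|I|\ge k$ and negative otherwise.

If $I$ is not independent, the play eventually enters some $M_v$ where $v\in I$ has a neighbour in $I$. It pays 1 and, after boundedly many steps of weight 0, enters another such module. This repeats forever, so $\overline m<0$.

Thus, for each of the eight objectives, the strategy wins exactly when $I$ is independent and $|I|\ge k$. ∎

## 6. Undecidability: proof of Theorem 1(b)

A deterministic two-counter machine starts with both counters at 0. Each instruction does one of the following: increments a counter; branches on whether a counter is zero, decrementing it if it is not; accepts; or rejects. We use this classical fact.

> No algorithm halts on every two-counter machine, says yes on all those that accept, and says no on all those that reject.

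This is Kleene's recursive inseparability of $\{e:\varphi_e(e)=0\}$ and $\{e:\varphi_e(e)=1\}$ (see [12]), combined with Minsky's effective simulation of Turing machines [10].

Given a machine, we build a pushdown game played in rounds. Each round starts with only ⊥ on the stack and simulates the machine from the beginning, keeping the current instruction in the state. An increment of counter $i$ pushes the symbol $+_i$, and a decrement pushes $-_i$. Let $c_i$ be the number of symbols $+_i$ on the stack minus the number of symbols $-_i$.

At a test of counter $i$, Max claims "zero" or "positive". Min either lets the simulation continue along the claimed branch or *challenges*. All these moves have weight 0.

After a challenge, or when the simulation halts, the stack is popped down to ⊥. A final transition then starts the next round. The weights are as follows; all other pops have weight 0.

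| Reason the round ends | Pop $+_i$ | Pop $-_i$ | Final transition | Weight of the round |
|---|---|---|---|---|
| "zero" challenged | $-2$ | $2$ | $1$ | $1-2c_i$ |
| "positive" challenged | $2$ | $-2$ | $-1$ | $2c_i-1$ |
| accept | $0$ | $0$ | $1$ | $1$ |
| reject | $0$ | $0$ | $-1$ | $-1$ |

If all earlier claims in the round were true, then $c_i$ is the true counter value. In that case, challenging a true claim gives weight at least $1$, and challenging a false claim gives weight at most $-1$.

Suppose the machine accepts after $T$ steps. Let Max always tell the truth. This needs only finite memory, since he need only count the simulated steps of the current round. Every round has length $O(T)$ and weight at least 1. So the stack is bounded and $\underline m>0$, and Max wins all eight objectives with finite memory.

Suppose the machine rejects after $T$ steps. Let Min challenge exactly the false claims. Whatever Max does, every round has length $O(T)$ and weight at most $-1$. So $\overline m<0$, and no strategy of Max wins any of the eight objectives.

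An algorithm for any of the problems in (b) would therefore separate accepting machines from rejecting ones, which is impossible. ∎
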